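\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\les}{\lesssim}
\newcommand{\sn}[1]{\|#1\|_*}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Counting Littlewood polynomials with small maximum]
{Sharp count of Littlewood polynomials with small maximum via an
isodiametric inequality on the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

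\begin{abstract}
A typical polynomial with $n$ coefficients equal to $\pm1$ has maximum about
$\sqrt{n\log n}$ on the unit circle. Spencer proved in 1985 that nevertheless
at least $(2-\varepsilon(\lam))^n$ of these polynomials are bounded by
$\lam\sqrt n$, where $\varepsilon(\lam)\to0$ as $\lam\to\infty$. We determine
the exponential rate in this count asymptotically. The proportion of such
polynomials is
\[
\exp\Big(-\big(1+O(e^{-c\lam^2})\big)\sqrt{\pi/12}\;n\lam e^{-\lam^2}\Big),
\]
uniformly for $\lam$ between a large constant and a point beyond the typical
value $\sqrt{\log n}$. Thus the Poisson prediction coming from Gaussian
extreme value theory remains accurate, on the logarithmic scale, down to
probabilities that are exponentially small in $n$. The proof superposes a
linear number of local changes of measure, which the large sieve shows to be
almost orthogonal. The peaks that survive are removed by an isodiametric
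inequality for seminorms on the discrete cube which loses nothing in the
leading order of the entropy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\parindent=0pt
\parskip=5pt

\section{Introduction and main results}

Two subjects meet in this article. The extreme value theory of random
polynomials predicts the answer to a counting problem, and discrepancy theory
supplies part of the means to prove it. We describe them in turn.

\subsection{Littlewood polynomials}
For $x\in\R^n$ put
\[
\sn{x}=\frac1{\sqrt n}\max_{|z|=1}\Big|\sum_{k=1}^n x_kz^k\Big|.
\]
When $x\in\{\pm1\}^n$ the sum is, up to a factor $z$, a \emph{Littlewood
polynomial}, and $\sn x\ge1$ by Parseval's identity. Throughout, $X$ is uniform
on $\{\pm1\}^n$. Salem and Zygmund \cite{SZ} showed that $\sn X$ is typically
of order $\sqrt{\log n}$, and Hal\'asz \cite{Hal} found the asymptotic
constant. At the other extreme, the Rudin--Shapiro polynomials \cite{Rud} have
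$\sn x=O(1)$, and Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba
\cite{BBMST} showed that one can also keep the modulus above $c\sqrt n$.
Extensive computations are reported in \cite{Odl}.

How many Littlewood polynomials satisfy $\sn x\le\lam$? The same question
arises in multicarrier communication, where $\sn x^2$ is the peak-to-mean power
ratio and the answer is the largest size of a binary code with a given peak
power; see \cite{SH}. There is a natural guess. On the scale $1/n$ the random
polynomial resembles a stationary complex Gaussian process. By Rice's formula,
the expected number of excursions of that process above $\lam$, over a half
circle, is
\begin{equation}\label{eq:N}
N=N(n,\lam)=\sqrt{\frac{\pi}{12}}\;n\lam e^{-\lam^2}.
\end{equation}
If the excursions formed a Poisson process, there would be none with
probability $e^{-N}$. Approximations of this form are standard in the
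engineering literature \cite{OI,WGK}. For fixed $\lam$, however, $e^{-N}$ is
exponentially small in $n$, and convergence in distribution to a Gaussian
process gives no information about such an event.

\subsection{Discrepancy and entropy}
The basic rigorous result for fixed $\lam$ is due to Spencer \cite{Sp}. As an
application of his ``six standard deviations'' theorem, he showed that at least
$(2-\varepsilon(\lam))^n$ sign vectors satisfy $\sn x\le\lam$, with
$\varepsilon(\lam)\to0$. The method, which goes back to Beck \cite{Beck}, is to
find a large set $A\subset\{\pm1\}^n$ of small diameter in the relevant norm.
By Kleitman's theorem \cite{Kl}, $A$ contains two almost antipodal points, and
half their difference is a vector of small norm with few zero coordinates. Both
finding $A$ and filling in the zeros waste entropy. As far as we know, the
correct size of $\varepsilon(\lam)$ has remained undetermined.

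Our first result determines it, and confirms the Poisson prediction.

\begin{theorem}[Sharp count]\label{thm:count}
There are absolute constants $c,\lam_0>0$ such that, whenever
$\lam_0\le\lam\le(\frac43\log n)^{1/2}$,
\[
\#\big\{x\in\{\pm1\}^n:\sn x\le\lam\big\}
=2^n\exp\Big(-\big(1+O(e^{-c\lam^2})\big)\sqrt{\frac\pi{12}}\;
n\lam e^{-\lam^2}\Big),
\]
with an absolute implied constant.
\end{theorem}

The second result converts a set of small diameter into a centered ball with
almost no loss. It holds for any seminorm. For a nonempty
$A\subset\{\pm1\}^n$ define its \emph{deficit} by $\Def(A)=-\log\P(X\in A)$.
We write $x\1_S$ for the vector that agrees with $x$ on $S$ and vanishes
elsewhere.

\begin{theorem}[Isodiametric inequality]\label{thm:iso}
Let $\|\cdot\|$ be a seminorm on $\R^n$, and suppose that
\[
\P(\|X\1_S\|\le\eta)\ge e^{-D'}\qquad\text{for all $S$ with }|S|\le s.
\]
Let $A\subset\{\pm1\}^n$ have diameter at most $2r$ and deficit at most $D$,
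and assume $m:=\sqrt{2Dn}/s\in(0,\frac12]$. Then for $0<\theta\le\frac18$,
\[
-\log\P(\|X\|\le r+\eta)\le
\frac{(1+8\theta)D+2\theta^{-4}D'+m\log(e/m)}{1-m}.
\]
\end{theorem}

Let us comment on the scope of these statements. For a fixed large $\lam$,
Theorem \ref{thm:count} locates both the upper and the lower limit of
$-n^{-1}\log\P(\sn X\le\lam)$, with a relative error smaller than every power
of $1/\lam$. In particular the optimal $\varepsilon(\lam)$ in Spencer's theorem
is asymptotic to $\sqrt{\pi/3}\,\lam e^{-\lam^2}$. At the other end of its
range, the theorem contains the convergence of
$\sn X^2-\log n-\frac12\log\log n-\frac12\log\frac\pi{12}$ to the Gumbel law,
and it covers all intermediate deviations. It does \emph{not} show that the
exponential rate converges for a fixed $\lam$, and it says nothing about $\lam$
close to $1$. In Theorem \ref{thm:iso}, the important feature is that the
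coefficient of $D$ can be taken close to one.

\subsection{Idea of the proof}
We cut the half circle into long blocks separated by short gaps. To block $j$
we attach a smooth function $f_j$ which is nearly the indicator that the block
contains no peak. A Gaussian computation gives $\prod_j\E f_j\approx e^{-N}$.
The gradient of $f_j$ is a combination of sinusoids with frequencies in block
$j$. By the large sieve, gradients belonging to different blocks are therefore
almost orthogonal \emph{at every point of the cube}. Interpolating along the
noise semigroup, as in heat flow proofs of Brascamp--Lieb inequalities
\cite{CLL}, then gives the upper bound.

For the lower bound we construct a random sign vector of large entropy. The
measure with density proportional to $f_j$ can be sampled one coordinate at a
time, with small adapted biases. This is a discrete form of F\"ollmer's drift
\cite{Fo}. We run all these samplers with the same randomness and add their
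biases. By almost orthogonality the entropy costs add, and each block feels
essentially only its own bias. There is an obstacle that has no Gaussian
counterpart: the mean of a sign cannot exceed one, so the total bias must not
concentrate on a few coordinates. We exclude this by showing that each
coordinate of the total bias is close to a martingale of tiny quadratic
variation.

The resulting vector still has some peaks, but describing them costs only
$o(N)$ in entropy. Fixing the description produces a set of diameter about
$2\lam$ and deficit about $N$, to which Theorem \ref{thm:iso} applies. Counting
with Hamming balls at this point would cost at least about $\sqrt{Nn}$, far
more than $N$. Theorem \ref{thm:iso} uses instead the convexity of entropy
under midpoint interpolation on the cube, an idea from \cite{OV,GRST}.

\subsection{Organization}
Section \ref{sec:iso} proves Theorem \ref{thm:iso}, and Section
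\ref{sec:count} proves Theorem \ref{thm:count}. The Appendix contains the
proofs of several lemmas of a more routine nature. We write $|\cdot|$ for the
Euclidean norm. Constants in $\les$ and $O(\cdot)$ are absolute.

\section{Isodiametric inequality: Proof of Theorem \ref{thm:iso}}
\label{sec:iso}

\subsection{Sequential sampling}\label{sec:seq}
For a random $Y\in\{\pm1\}^n$ let $\Def(Y)=n\log2-H(Y)$, where $H$ is Shannon
entropy. This agrees with $\Def(A)$ when $Y$ is uniform on $A$. A single sign
of mean $b$ has deficit
\[
\varphi(b)=\sum_{i\ge1}\frac{b^{2i}}{2i(2i-1)},\qquad
\frac{b^2}2\le\varphi(b)\le\frac{b^2}2(1+b^2).
\]
Let $U_1,\dots,U_n$ be independent and uniform on $[-1,1]$, generating the
filtration $(\cF_k)$. Given a predictable $[-1,1]$-valued sequence $\beta$, the
vector \emph{with bias $\beta$} is
\[
Y_k=\sgn(\beta_k-U_k),\qquad\text{so that }\E[Y_k\mid\cF_{k-1}]=\beta_k.
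\]
By the chain rule, and since conditioning reduces entropy,
\begin{equation}\label{eq:chain}
\Def(Y)\le\sum_k\E\varphi(\beta_k).
\end{equation}
Any law $\mu$ can be sampled in this way, by letting $\beta_k$ be the
$\mu$-conditional mean of the $k$th coordinate given $Y_1,\dots,Y_{k-1}$. For
this \emph{canonical bias}, equality holds in \eqref{eq:chain}, and so
\begin{equation}\label{eq:energy}
\E|\beta|^2\le2\Def(Y).
\end{equation}
We realize $X$ as the vector with bias $0$. Vectors with biases $\beta,\beta'$
differ in coordinate $k$ with conditional probability $|\beta_k-\beta_k'|/2$.
This coupling also gives the following form of Marton's inequality \cite{Mar},
which is needed in Section \ref{sec:count} and proved in the Appendix.

\begin{lemma}\label{lem:marton}
If $G\ge0$ is convex and $L$-Lipschitz on $\R^n$, then
$\E G(Y)^2\le2\E G(X)^2+16L^2\Def(Y)$.
\end{lemma}

\subsection{Midpoints of $A$ and $-A$}
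Sample $Y$ uniformly from $A$ and $Y'$ uniformly from $-A$, with canonical
biases $\beta,\beta'$ and the same variables $U_k$. Let $Z=(Y+Y')/2$ and let
$S$ be the set of zero coordinates of $Z$. The diameter assumption,
\eqref{eq:energy} and Cauchy--Schwarz give
\begin{equation}\label{eq:mid}
\|Z\|\le r,\qquad \E|S|=\tfrac12\sum_k\E|\beta_k-\beta'_k|\le\sqrt{2Dn}.
\end{equation}
Put $b_k=(\beta_k+\beta_k')/2$. As $\varphi$ is convex,
\begin{equation}\label{eq:convex}
\sum_k\E\varphi(b_k)\le D.
\end{equation}

\subsection{Filling in the zeros}
By \eqref{eq:convex}, filling $S$ with independent signs gives a vector of
deficit at most $D$. To control the norm we must condition these signs. The
next elementary inequality, proved in the Appendix, limits the resulting loss.

\begin{lemma}\label{lem:phi}
For $a,b\in[-1,1]$ and $0<\theta\le\frac18$ we have
$\varphi(a)\le(1+8\theta)\varphi(b)+\theta^{-4}(a-b)^2$.
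\end{lemma}

We define two laws $\P_0,\P_1$ of a triple $(Y,Y',\hat Y)$. Under both,
$(Y,Y')$ is as above and $\hat Y=Z$ off $S$. Under $\P_0$ the coordinates of
$\hat Y$ in $S$ are independent fair signs, given $(Y,Y')$. Under $\P_1$ they
are in addition conditioned on $\|\hat Y\1_S\|\le\eta$ whenever $|S|\le s$. By
hypothesis, the relative entropy of $\P_1$ with respect to $\P_0$ is at most
$D'$.

Given the first $k-1$ coordinates of all three vectors, the mean of $\hat Y_k$
under $\P_0$ is $b_k$. Let $a_k$ be the corresponding mean under $\P_1$. The
chain rule for relative entropy and Pinsker's inequality give
$\sum_k\E_1(a_k-b_k)^2\le2D'$. Since $b_k$ is a function of $(Y,Y')$,
\eqref{eq:convex} holds under $\P_1$ too. Hence, under $\P_1$,
\[
\Def(\hat Y)\le\sum_k\E_1\varphi(a_k)\le(1+8\theta)D+2\theta^{-4}D'.
\]
By \eqref{eq:mid} and Markov's inequality,
$\P_1(\|\hat Y\|\le r+\eta)\ge1-m$. The data processing inequality, applied to
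the indicator of this ball, yields
\[
\Def(\hat Y)\ge-(1-m)\log\P(\|X\|\le r+\eta)-m\log(e/m).
\]
The last two displays prove the theorem. \qed

\section{Application to Littlewood polynomials: Proof of Theorem
\ref{thm:count}}\label{sec:count}

The argument has four parts.

$\bullet$ \textbf{Localization.} We define the blocks and the functions $f_j$,
and record their properties (Sections \ref{sec:blocks} and \ref{sec:soft}).

$\bullet$ \textbf{Upper bound.} We compare $\E\prod_jf_j$ with $\prod_j\E f_j$
(Section \ref{sec:upper}).

$\bullet$ \textbf{Superposition.} We construct a vector of deficit about $N$
with very few peaks (Sections \ref{sec:one} and \ref{sec:super}).

$\bullet$ \textbf{Removing the last peaks.} We apply Theorem \ref{thm:iso}
(Section \ref{sec:end}).

\subsection{Blocks and almost orthogonality}\label{sec:blocks}
Assume $\lam_0\le\lam\le(\frac32\log n)^{1/2}$, and set
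\[
\del=e^{-\kappa\lam^2},\qquad B=\del^{-9},\qquad M=\lceil B^9\rceil,\qquad
R=B^{40}.
\]
The absolute constant $\kappa>0$ is so small that
$B^{50}\le e^{\lam^2/150}\le n^{1/100}$ and $B^{50}\le e^{c_0\lam^2}$, with
$c_0$ the absolute constant in \eqref{eq:pairs}. Then $\lam_0$ is taken large.
Factors $e^{O(\lam)}$ are thus smaller than any fixed positive power of
$1/\del$. The upper restriction on $\lam$ also gives
\begin{equation}\label{eq:range}
e^{-\lam^2/2}\le n^{-1/4}N.
\end{equation}

We use the rescaled variable $t$, and write
\[
P_x(t)=n^{-1/2}\sum_{k=1}^nx_ke^{ikt/n},\qquad
v_{t,\vartheta}=\big(n^{-1/2}\cos(kt/n+\vartheta)\big)_{k\le n}.
\]
Then $\sn x=\max_{[0,\pi n]}|P_x|$ and
$\langle v_{t,\vartheta},x\rangle=\operatorname{Re}(e^{i\vartheta}P_x(t))$. Let
$\Gamma=\del\Z\cap[0,\pi n]$. Bernstein's inequality $|P_x'|\le\sn x$ and the
large sieve give
\begin{equation}\label{eq:grid}
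(1-\del)\sn x\le\max_\Gamma|P_x|,\qquad
\sum_{t\in\Gamma}|P_x(t)|^2\les\del^{-1}|x|^2 .
\end{equation}

Partition $[0,\pi n]$ into $J=\lfloor\pi n/(BR)\rfloor$ equal intervals $C_j$.
The \emph{block} $I_j$ is $C_j$ with an interval of length $R$ removed from
each end. Let $\Theta$ be the subgroup of $\R/2\pi\Z$ of order
$2\lceil1/\del\rceil$, and put
\[
\cA_j=(\Gamma\cap I_j)\times\Theta,\qquad g_j(x)=\max_{\Gamma\cap I_j}|P_x|,
\qquad E_j=\{g_j\ge\lam-1\},\qquad p_j=\P(X\in E_j).
\]
A vector $u\in\R^n$ is \emph{$j$-local of size $c$} if
$u=\sum_{a\in\cA_j}\gamma_av_a$ with $\sum_a|\gamma_a|\le c$. In that case
$|u_k|\le c/\sqrt n$ and $|u|\le c$. The following two lemmas are proved in the
Appendix.

\begin{lemma}[Almost orthogonality]\label{lem:orth}
Let $u_j$ be $j$-local of size $c_j$, and let $W\subset\{1,\dots,n\}$ be an
interval. With $y_j=\sum_{i\ne j}u_i\1_W$,
\[
\sum_j\max_{C_j}|P_{y_j}|^2\les R^{-2}\sum_jc_j^2,\qquad
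\Big|\sum_ju_j\1_W\Big|^2=\sum_j|u_j\1_W|^2+O\Big(R^{-1}\sum_jc_j^2\Big).
\]
\end{lemma}

\begin{lemma}[One block estimates]\label{lem:block}
For every $T\subset\Gamma$,
\begin{equation}\label{eq:crude}
\sum_{t\in T}\E\big(|P_X(t)|-\lam+2\big)_+^2\les
e^{5\lam}\big(|T|e^{-\lam^2}+\del^{-1}e^{-\lam^2/2}\big).
\end{equation}
In particular $\max_jp_j\le\del$ and $\sum_jp_j\le\del^{-2}N$. Moreover,
uniformly for $|y-\lam|\le2\del$,
\begin{equation}\label{eq:rice}
\sum_j\P(g_j(X)>y)=\big(1+O(\sqrt\del)\big)N.
\end{equation}
\end{lemma}

\subsection{Smooth constraints}\label{sec:soft}
Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$
on $[1,\infty)$. Define even functions on $\R^n$ by
\[
m_j(x)=\del^2\log\sum_{a\in\cA_j}e^{\langle v_a,x\rangle/\del^2},\qquad
V_j=3\lam^2\chi\Big(\frac{m_j-\lam}\del\Big),\qquad f_j=e^{-V_j}.
\]
Since $(1-2\del^2)g_j\le m_j\le g_j+\del$,
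\begin{equation}\label{eq:fvalues}
f_j=1\ \text{ if }g_j\le\lam-\del,\qquad
f_j=e^{-3\lam^2}\ \text{ if }g_j\ge\lam+2\del.
\end{equation}
Lemma \ref{lem:block} therefore gives $\E f_j(X)\ge1-\del$ and
\begin{equation}\label{eq:product}
-\sum_j\log\E f_j(X)=\big(1+O(\sqrt\del)\big)N.
\end{equation}
The $r$th derivative of $m_j$ is $\del^{2-2r}$ times the $r$th cumulant of a
random element of $\{v_a:a\in\cA_j\}$. Hence, for $1\le r\le4$,
\begin{equation}\label{eq:deriv}
\nabla^rV_j=\sum_{a_1,\dots,a_r\in\cA_j}\gamma_{a_1\dots a_r}\,
v_{a_1}\otimes\dots\otimes v_{a_r},\qquad
\sum|\gamma_{a_1\dots a_r}|\le B\1_{\{g_j\ge\lam-\del\}}.
\end{equation}

Let $x^k$ denote $x\in\{\pm1\}^n$ with its $k$th sign changed, and put
$D_kG(x)=x_k(G(x)-G(x^k))/2$. Call $G$ \emph{$j$-smooth with constant $K$} if
$|\partial_k^rG|\le Kn^{-r/2}\1_{E_j}(x)$ on the segment $[x,x^k]$, for all
$x,k$ and $r=0,1,2$. Along such a segment $g_j$ changes by at most $2/\sqrt n$
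and $V_j$ by at most $2B/\sqrt n\le1$. By \eqref{eq:deriv}, $\partial_lV_j$ is
$j$-smooth with constant $B/\sqrt n$, while $\partial_l\partial_kV_j$ and
$\partial_lV_j\,\partial_kV_j$ are $j$-smooth with constant $O(B^2/n)$.
Taylor's formula shows that on the cube
\begin{equation}\label{eq:taylor}
D_k(Gf_j)=\big(\partial_kG-G\,\partial_kV_j+O(KB^2n^{-1}\1_{E_j})\big)f_j
\end{equation}
for such $G$, and also for $G=K=1$. Finally, $f_j\le1$ with equality off $E_j$,
so every probability measure $\nu$ on the cube satisfies
\begin{equation}\label{eq:mono}
\nu(f_j\1_{E_j})/\nu(f_j)\le\nu(E_j).
\end{equation}

\subsection{The upper bound}\label{sec:upper}
Let $T_s$ be the semigroup with generator
$G\mapsto\frac12\sum_k(G(x^k)-G(x))$, so that $D_kT_s=e^{-s}T_sD_k$. Put
$F_j=T_sf_j$ and $\Phi(s)=\E\prod_jF_j(X)$. Let $\mu_s$ be the law with density
$\prod_jF_j/\Phi(s)$. Define
\[
z_{jk}=\frac{F_j(x^k)}{F_j(x)}-1,\qquad w_k=\sum_j\log(1+z_{jk}).
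\]
The points $x$ and $x^k$ have $\mu_s$-masses in the ratio $1:e^{w_k(x)}$, and
$w_k(x^k)=-w_k(x)$. Thus
$\mu_s(w_k)=-\mu_s(w_k\tanh(w_k/2))\ge-\frac12\mu_s(w_k^2)$, and
\begin{equation}\label{eq:dPhi}
(\log\Phi)'=\frac12\mu_s\Big(\sum_{j,k}z_{jk}\Big)
\ge\frac12\mu_s\Big(\sum_{j,k}\big(z_{jk}-\log(1+z_{jk})\big)
-\frac12|w|^2\Big).
\end{equation}
We show that the two terms almost cancel. Let $q_j=T_s\1_{E_j}$ and
$Q=\sum_jq_j\le J\les n/R$. By \eqref{eq:taylor} and \eqref{eq:mono},
\[
z_{jk}=x_k(u_j)_k+O(e^{-s}B^2q_j/n),\qquad
u_j=2e^{-s}\,T_s(f_j\nabla V_j)/F_j,
\]
and $u_j$ is $j$-local of size $2e^{-s}Bq_j$. It follows that
\begin{align*}
\sum_{j,k}\big(z_{jk}-\log(1+z_{jk})\big)
&=\frac12\sum_j|u_j|^2+O(e^{-2s}B^3Q/\sqrt n),\\
w_k&=x_k\sum_j(u_j)_k+O(e^{-s}B^2Q/n).
\end{align*}
The errors in the second line form a vector of norm
$O(e^{-s}B^2\sqrt{Q/R})$. So Lemma \ref{lem:orth} gives
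$|w|^2=\sum_j|u_j|^2+O(e^{-2s}B^3Q/\sqrt R)$, and \eqref{eq:dPhi} becomes
\begin{equation}\label{eq:dPhi2}
-(\log\Phi)'\les e^{-2s}B^3R^{-1/2}\mu_s(Q).
\end{equation}

Let $G(x)^2=\sum_{t\in\Gamma}(|P_x(t)|-\lam+2)_+^2\ge\sum_j\1_{E_j}(x)$. The
function $G$ is convex, and it is $O(\del^{-1/2})$-Lipschitz by
\eqref{eq:grid}. Since $F_j\le1$, the law $\mu_s$ has deficit at most
$-\log\Phi(s)$, and applying $T_s$ does not increase the deficit. Lemma
\ref{lem:marton} and \eqref{eq:crude} now yield
\[
\mu_s(Q)\le\mu_s(T_sG^2)\les\del^{-2}\psi(s),\qquad
\psi(s):=N-\log\Phi(s).
\]
Hence $\psi'\le\del e^{-2s}\psi$ by \eqref{eq:dPhi2}, and
$\psi(0)\ge e^{-\del}\psi(\infty)$. By \eqref{eq:product},
$\psi(\infty)=(2+O(\sqrt\del))N$. Together with \eqref{eq:fvalues} this proves
\begin{equation}\label{eq:upper}
\P(\sn X\le\lam-\del)\le\Phi(0)\le\exp\big(-(1-O(\sqrt\del))N\big).
\end{equation}

\subsection{The bias of a single block}\label{sec:one}
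Let $Y^j$ have density $f_j/\E f_j(X)$. We sample it with its canonical bias
$\beta^j$, using the same variables $U_k$ for every $j$. Since $f_j\le1$,
\eqref{eq:energy} and \eqref{eq:product} give
\begin{equation}\label{eq:cost}
\sum_j\E|\beta^j|^2\le\big(2+O(\sqrt\del)\big)N.
\end{equation}
Divide $\{1,\dots,n\}$ into $M$ intervals, called \emph{windows}, of length at
most $2n/M$. Let $k^-$ be the integer just before the window containing $k$.

In this subsection we fix $j$ and mostly omit it. We abbreviate
$\E[G(Y)\mid\cF_k]$ to $\E_kG$, and use $\Cov_k$ similarly. Put
$q_k=\E_k\1_{E_j}$. By \eqref{eq:mono}, $\E q_k^2\le\E q_k\le p_j$. Define
\[
H(k)=\E_k\nabla^2V-\Cov_k(\nabla V,\nabla V).
\]
By \eqref{eq:deriv}, this matrix has the form
\begin{equation}\label{eq:H}
H(k)=\sum_{a,a'\in\cA_j}\gamma_{aa'}v_av_{a'}^T,\qquad
\sum|\gamma_{aa'}|\les B^2q_k,
\end{equation}
with $\cF_k$-measurable coefficients. We use two approximations to the bias:
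\[
b_l=-\E_{l^-}\partial_lV,\qquad
\hat b_l=-\sum_{k\le l^-}X_k\,H(k^-)_{lk}.
\]
The first is frozen at the start of each window, so that Lemma \ref{lem:orth}
applies to it. The second is an explicit martingale transform of $X$.

\begin{lemma}\label{lem:freeze}
We have $|\beta_k|\les B/\sqrt n$, and
\[
\E|\beta-b|^2\les B^4p_j/M,\qquad \E|b-\hat b|^2\les B^6p_j/M.
\]
On each window, $b$ and $\hat b$ agree with $j$-local vectors whose sizes have
second moments $O(B^2p_j)$ and $O(M^2B^4p_j)$ respectively.
\end{lemma}

\begin{proof}
The average of $x_kG(x)f(x)$ over the sign $x_k$ is $D_k(Gf)$. So for $G$ as in
\eqref{eq:taylor},
\[
\E_{k-1}[GY_k]=\E_{k-1}[\partial_kG-G\,\partial_kV]+O(KB^2q_{k-1}/n).
\]
Taking $G=1$ gives
\begin{equation}\label{eq:beta}
\beta_k=-\E_{k-1}\partial_kV+O(B^2q_{k-1}/n)=O(Bq_{k-1}/\sqrt n).
\end{equation}
Now let $G$ be $j$-smooth with constant $K$. Given $\cF_{k-1}$, the variable
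$\E_kG$ is an affine function of $Y_k$, with slope
$\Lambda_k(G)=\Cov_{k-1}(G,Y_k)/(1-\beta_k^2)$. Hence
\begin{equation}\label{eq:incr}
\begin{aligned}
\E_kG-\E_{k-1}G&=(Y_k-\beta_k)\Lambda_k(G),\\
\Lambda_k(G)&=\E_{k-1}\partial_kG-\Cov_{k-1}(G,\partial_kV)
+O(KB^2q_{k-1}/n).
\end{aligned}
\end{equation}
In particular $|\Lambda_k(G)|\les KBq_{k-1}/\sqrt n$. Summing the squared
increments over a window,
\begin{equation}\label{eq:window}
\E\big(\E_{k-1}G-\E_{k^-}G\big)^2\les K^2B^2p_j/M.
\end{equation}
The bound on $\beta-b$ follows from \eqref{eq:beta} and from
\eqref{eq:window} with $G=\partial_kV$.

Since $V$ is even, $\E_0\partial_lV=0$. Writing
$\Lambda_k=\Lambda_k(\partial_lV)$, we obtain
\[
\hat b_l-b_l=\sum_{k\le l^-}\Big[(Y_k-\beta_k-X_k)\Lambda_k
+X_k\big(\Lambda_k-H(k^-)_{lk}\big)\Big],
\]
a sum of martingale differences. The conditional variance of $Y_k-X_k$ is at
most $2|\beta_k|$, so the first term in the bracket has second moment
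$O(B^5p_jn^{-5/2})$. By \eqref{eq:incr},
$\Lambda_k=H(k-1)_{lk}+O(B^3q_{k-1}n^{-3/2})$. Applying \eqref{eq:window} to
each conditional expectation in
\[
H(i)_{lk}=\E_i\partial_l\partial_kV-\E_i[\partial_lV\partial_kV]
+\E_i\partial_lV\;\E_i\partial_kV
\]
shows that the second term in the bracket has second moment
$O(B^6p_j/(n^2M))$. As $M\le\sqrt n$, summing over $k$ and $l$ gives the bound
on $b-\hat b$.

On the window containing $l$, the vector $b$ agrees with $-\E_{l^-}\nabla V$,
which has size $Bq_{l^-}$. The vector $\hat b$ agrees there with a sum of at
most $M$ terms $-H(k^-)(X\1_W)$, where $W\ni k$ is an earlier window. By
\eqref{eq:H} such a term has size
$\sum|\gamma_{aa'}|\,|\langle v_{a'},X\1_W\rangle|$. Given $\cF_{k^-}$, this
has $L^2$ norm at most $\sum|\gamma_{aa'}|\les B^2q_{k^-}$, which proves the
last claim.
\end{proof}

\subsection{Superposing the biases}\label{sec:super}
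Restore the index $j$, and set $b=\sum_jb^j$ and $\hat b=\sum_j\hat b^j$. Let
$\bar b_k$ be the point of $[-1/B,1/B]$ nearest to $b_k$, and let $Y^*$ be the
vector with bias $\bar b$. We first check that the truncation is harmless.
Below we use $\sum_jp_j\le BN$ repeatedly.

\begin{lemma}\label{lem:clip}
$\E|b-\bar b|^2\les N/B^2$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:freeze}, and Lemma \ref{lem:orth} on each window, give
\[
\E|b-\hat b|^2\les\big(B^6/M+M^3B^4/R\big)\sum_jp_j\les N/B^2.
\]
For fixed $l$, we have $\hat b_l=-\sum_{k\le l^-}X_k\sum_jH^j(k^-)_{lk}$, a sum
of fair signs with predictable coefficients. By \eqref{eq:H}, the $l$th row of
$H^j(k^-)$ is $j$-local of size $O(B^2/\sqrt n)$. By Lemma \ref{lem:orth}, the
sum of the squared coefficients is therefore deterministically
$O(MJB^4/n)$, which is at most $B^{-4}$. The inequality
$\cosh u\le e^{u^2/2}$, applied one sign at a time, gives
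$\P(|\hat b_l|>y)\le2e^{-B^4y^2/2}$. Hence
$\E(|\hat b_l|-1/B)_+^2\les e^{-B}$. The lemma follows, since
$|b_l-\bar b_l|\le|b_l-\hat b_l|+(|\hat b_l|-1/B)_+$.
\end{proof}

\begin{lemma}\label{lem:soft}
We have $\Def(Y^*)\le(1+O(\sqrt\del))N$ and
\[
\E\sum_{t\in\Gamma}\big(|P_{Y^*}(t)|-\lam-3\del\big)_+^2\les\del^7N.
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:orth} and \ref{lem:freeze} and by \eqref{eq:cost},
\[
\E|b|^2=\sum_j\E|b^j|^2+O(MB^3N/R)\le\big(2+O(\sqrt\del)\big)N.
\]
Since $\Def(Y^*)\le\frac12(1+B^{-2})\E|b|^2$ by \eqref{eq:chain}, the first
claim follows.

For $t\in\Gamma\cap C_j$ we use the decomposition
\[
Y^*=Y^j+\Delta^j+(\bar b-\beta^j),\qquad
\Delta^j=(Y^*-\bar b)-(Y^j-\beta^j),
\]
and treat its three terms separately.

\emph{The term $Y^j$.} Its density is at most $2f_j$. For $t\in I_j$,
\eqref{eq:fvalues} and $\E|P_X(t)|^2=1$ give
$\E(|P_{Y^j}(t)|-\lam-2\del)_+^2\le2e^{-3\lam^2}$. There are $O(n/(B\del))$
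grid points outside the blocks. By \eqref{eq:crude} and \eqref{eq:range} they
contribute $O(\del^7N)$ in total.

\emph{The term $\Delta^j$.} Its coordinates are martingale differences bounded
by $4$, with conditional variances at most $2|\bar b_k-\beta_k^j|\le4/B$.
Freedman's martingale version of Bernstein's inequality \cite{Fr} gives
\[
\P(|P_{\Delta^j}(t)|>y)\le4\exp\Big(-\frac{cy^2}{B^{-1}+y/\sqrt n}\Big).
\]
So $\E(|P_{\Delta^j}(t)|-\del)_+^2\les e^{-1/\del}$, which is negligible even
after summing over $\Gamma$.

\emph{The remaining term.} Write
$\bar b-\beta^j=(\bar b-b)+(b^j-\beta^j)+\sum_{i\ne j}b^i$. We bound the first
two pieces by \eqref{eq:grid}. For the third we use the first estimate of Lemma
\ref{lem:orth} on each window, and $|\Gamma\cap C_j|\les BR/\del$. This gives
\[
\E\sum_j\sum_{t\in\Gamma\cap C_j}|P_{\bar b-\beta^j}(t)|^2
\les\frac1\del\Big(\E|\bar b-b|^2+\sum_j\E|b^j-\beta^j|^2\Big)
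+\frac{BR}\del\cdot\frac{M^2B^2}{R^2}\sum_jp_j.
\]
By Lemmas \ref{lem:freeze} and \ref{lem:clip}, the right side is $O(N/B)$.
\end{proof}

\subsection{Removing the last peaks}\label{sec:end}
We use the standard entropy form of the pigeonhole principle. Let $Y$ be a
random sign vector, let $\xi:\{\pm1\}^n\to\Z[i]^\Gamma$, and let $h\ge1$. Then
some level set $A$ of $\xi$ satisfies
\begin{equation}\label{eq:pigeon}
\Def(A)\le\Def(Y)+h\,\E|\xi(Y)|^2+O(|\Gamma|e^{-h}).
\end{equation}
Indeed, $H(Y)\le H(\xi(Y))+\max_A\log|A|$, and Gibbs' inequality gives
\[
H(\xi(Y))\le h\,\E|\xi(Y)|^2+|\Gamma|\log\sum_{z\in\Z[i]}e^{-h|z|^2}.
\]

The hypothesis of Theorem \ref{thm:iso} is checked by Spencer's counting
argument, whose losses we can afford on a small set of coordinates. We quote
his theorem \cite{Sp} in the following form. For a $u\times v$ matrix $\mathsf M$
with $u\ge v$ and entries in $[-1,1]$, some $x\in\{\pm1\}^v$ has
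$\|\mathsf Mx\|_\infty\les\sqrt{v\log(2u/v)}$. Apply it to the real and imaginary parts
of $P_x$ on $\Gamma$. By \eqref{eq:grid}, every set $S$ with $|S|\le\del^3n$
carries signs $x$ with
\begin{equation}\label{eq:spencer}
\sn{x\1_S}\le C\sqrt{\del^3\log(1/\del)}\le\del/2.
\end{equation}

\begin{lemma}\label{lem:small}
If $|S|\le\del^3n$, then $\P(\sn{X\1_S}\le\del)\ge\exp(-ne^{-2\lam^2})$.
\end{lemma}

\begin{proof}
Work in the cube $\{\pm1\}^S$. Let $\xi_t(x)$ be a Gaussian integer nearest to
$8P_x(t)/\del$. Hoeffding's inequality gives $\E|\xi_t|^2\les e^{-c/\del}$
under the uniform law. By \eqref{eq:pigeon} with $h=11\lam^2$, some level set
$A$ has deficit at most $ne^{-10\lam^2}$. Its diameter is at most $\del$, by
\eqref{eq:grid}.

Consider the midpoint $Z$ from \eqref{eq:mid}. It has $\sn Z\le\del/2$, and
with probability at least $1-2e^{-2\lam^2}$ it has at most $ne^{-3\lam^2}$
zeros. Fill these using \eqref{eq:spencer}. Since $Z$ agrees with the uniform
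element $Y$ of $A$ off its zeros, all but a fraction $2e^{-2\lam^2}$ of $A$
lies within Hamming distance $ne^{-3\lam^2}$ of $\{\sn x\le\del\}$. A Hamming
ball of this radius has at most $\exp(\frac12ne^{-2\lam^2})$ elements, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
For $t\in\Gamma$ let $\xi_t(x)=0$ if $|P_x(t)|\le\lam+4\del$. Otherwise let
$\xi_t(x)$ be a Gaussian integer nearest to $P_x(t)$. Then
\[
|\xi_t(x)|\les(\lam/\del)\big(|P_x(t)|-\lam-3\del\big)_+,
\]
so $\E|\xi(Y^*)|^2\les\lam^2\del^5N$ by Lemma \ref{lem:soft}. By
\eqref{eq:pigeon} with $h=2\lam^2$, some level set $A$ of $\xi$ has deficit at
most $D=(1+O(\sqrt\del))N$. For $x,x'\in A$ we have
$|P_x-P_{x'}|\le2(\lam+4\del)$ on $\Gamma$. By \eqref{eq:grid}, $A$ has
diameter at most $2(\lam+2\lam\del)$.

Lemma \ref{lem:small} allows us to apply Theorem \ref{thm:iso} with
\[
s=\del^3n,\qquad \eta=\theta=\del,\qquad D'=ne^{-2\lam^2}.
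\]
Here $\theta^{-4}D'\le\del N$. Also
$m\les\del^{-3}\sqrt\lam\,e^{-\lam^2/2}$, so $m\le\del$, and
$m\log(e/m)\le\del N$ by \eqref{eq:range}. We conclude that
\begin{equation}\label{eq:lower}
\P(\sn X\le\lam+3\lam\del)\ge\exp\big(-(1+O(\sqrt\del))N\big).
\end{equation}
Finally, let $\lam$ be as in the theorem and $\del=e^{-\kappa\lam^2}$. Apply
\eqref{eq:upper} at the level $\lam+\del^{3/4}$ and \eqref{eq:lower} at the
level $\lam-\del^{3/4}$. These shifts multiply $N$ and $\del$ by
$1+O(\sqrt\del)$. The theorem follows with $c=\kappa/2$.
\end{proof}

\section{Appendix}

It remains to prove four lemmas stated earlier.

\begin{proof}[Proof of Lemma \ref{lem:marton}]
Sample $Y$ with its canonical bias $\beta$. Given $Y$, the variable $U_k$ is
uniform on the interval where $\sgn(\beta_k-U_k)=Y_k$. Hence
$\P(X_k\ne Y_k\mid Y)\le|\beta_k|$ and $|Y-\E[X\mid Y]|\le2|\beta|$. By
convexity, $G(Y)\le\E[G(X)\mid Y]+2L|\beta|$. Now square and use
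\eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phi}]
If $|a-b|\ge\theta^2|a|$, then $\varphi(a)\le a^2\le\theta^{-4}(a-b)^2$.
Otherwise $|b|\ge(1-\theta^2)|a|$. Since
$1-(1-\theta^2)^{2i}\le\min(1,2i\theta^2)\le\theta\sqrt{2i}$,
\[
\varphi(a)-\varphi(b)\le\theta a^2\sum_{i\ge1}\frac1{\sqrt{2i}\,(2i-1)}
\le2\theta a^2\le4\theta\varphi(a).
\]
It remains to note that $(1-4\theta)^{-1}\le1+8\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:orth}]
Let $K(y)=n^{-1}\sum_{k\in W}e^{iky/n}$. Montgomery and Vaughan \cite{MV}
proved that for $\sigma$-separated points $x_r$ of $\R/\Z$, the matrix
$(\1_{r\ne r'}/\sin\pi(x_r-x_{r'}))$ has operator norm at most $1/\sigma$.
Summing the geometric series defining $K$, we deduce the following. If the
points $y_r$ are $R$-separated modulo $2\pi n$, then
$(\1_{r\ne r'}K(y_r-y_{r'}))$ has norm at most $2\pi/R$.

The left side of the first estimate is convex in each $u_i$, so we may assume
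$u_i=c_iv_{t_i,\vartheta_i}$ with $t_i\in I_i$. Let $s_j\in C_j$ be arbitrary.
Then
\[
P_{y_j}(s_j)=\frac12\sum_\pm\sum_{i\ne j}c_ie^{\pm\sqrt{-1}\,\vartheta_i}
K(s_j\pm t_i).
\]
Fix $\mathcal J\subset\{1,\dots,J\}$. The points $s_j$ with $j\in\mathcal J$ of
a given parity, together with the points $\pm t_i$ with $i\notin\mathcal J$,
are $R$-separated. So the matrices
$(\1_{j\in\mathcal J,\,i\notin\mathcal J}K(s_j\pm t_i))_{j,i}$ have norm
$O(1/R)$. Averaging over a uniformly random $\mathcal J$ replaces the indicator
by $\frac14\1_{i\ne j}$, which proves the first estimate. The second follows
from $|\langle u_j,y_j\rangle|\le c_j\max_{C_j}|P_{y_j}|$ and Cauchy--Schwarz.
\end{proof}

For the last proof we quote two results from Basu Roy Chowdhury and Ganguly
\cite{BG}. The first is a special case of \cite[Theorem 1.2]{BG}; Zaitsev's
theorem \cite{Zai} could be used instead. If $e_1,\dots,e_n\in\R^d$ with
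$d\le n$ and $|e_k|\le\sqrt d$, then $n^{-1/2}\sum_kX_ke_k$ can be coupled with
the centered Gaussian vector of the same covariance so that their $\ell^\infty$
distance is $O((d^2/n)^{1/4}\log^3n)$ with probability $1-O(n^{-10})$. The
second is the operator norm bound
$\|\sqrt\Sigma-\sqrt{\Sigma'}\|\le3\|\Sigma-\Sigma'\|^{1/2}$ for positive
semidefinite matrices \cite[Lemma 2.2]{BG}; see also \cite{Ando}.

\begin{proof}[Proof of Lemma \ref{lem:block}]
\emph{The crude bound.} Always $|v_{t,\vartheta}|^2\le1$. If $t$ is at distance
at least $\lam^4$ from $\{0,\pi n\}$, then
$|v_{t,\vartheta}|^2\le\frac12+\lam^{-4}$. Hoeffding's inequality in
$\lceil\lam^2\rceil$ equally spaced directions gives, for such $t$,
\[
\P(|P_X(t)|>y)\les\lam^2\exp\big(-(1-O(\lam^{-4}))y^2\big).
\]
For the other $O(\lam^4/\del)$ grid points the same holds with $y^2/2$ in place
of $y^2$. Integrating over $y\ge\lam-2$ proves \eqref{eq:crude}. The bounds on
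$p_j$ follow, using \eqref{eq:range} for the sum.

\emph{The Gaussian process.} Let $\zeta$ be the stationary, rotation invariant
complex Gaussian process with
$\E\zeta(t)\overline{\zeta(0)}=\rho(t)=\sin(t/2)/(t/2)$. Let
$|y-\lam|\le3\del$, and consider the upcrossing events
\[
A_i=\{|\zeta(i\del)|\le y<|\zeta((i+1)\del)|\}.
\]
Write $\zeta(\del)=\rho(\del)\zeta(0)+\sqrt{1-\rho(\del)^2}\,\omega$, where
$\omega$ is an independent standard complex Gaussian. After a rotation,
$\zeta(0)=u\ge0$, and $u$ has density $2ue^{-u^2}$. Outside an event of
probability $e^{-4\lam^2}$ we have $|\omega|\le2\lam$. Then $A_0$ forces
$u=y+O(\lam\del)$, and for such $u$,
\[
|\zeta(\del)|=u+\del\operatorname{Re}\omega/\sqrt{12}+O(\lam\del^2).
\]
Since $\E(\operatorname{Re}\omega)_+=1/(2\sqrt\pi)$,
\begin{equation}\label{eq:single}
\P(A_i)=\big(1+O(\sqrt\del)\big)\frac{\del\lam e^{-\lam^2}}{\sqrt{12\pi}}.
\end{equation}
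Next we claim that, for an absolute $c_0>0$,
\begin{equation}\label{eq:pairs}
\P(A_i\cap A_{i'})\les e^{-(1+c_0)\lam^2}\qquad(i<i').
\end{equation}
Put $t=(i+1)\del$ and $t'=(i'+1)\del$. Choose an absolute $t_0>0$ with
$(\rho^2)''\le-\frac17$ on $[0,t_0]$. If $t'-t\ge t_0$, the covariance matrix
of $(\zeta(t),\zeta(t'))$ has norm at most $2-c$. The claim then follows
because the event forces $|\zeta(t)|^2+|\zeta(t')|^2>2y^2$. Suppose instead
that $t'-t<t_0$. On the event, $|\zeta|$ exceeds $y$ at $t$ and $t'$ but not at
$i'\del$, so $|\zeta|^2$ is not concave on $[t,t+t_0]$. Write
$\zeta=\rho(\cdot-t)\zeta(t)+\tilde\zeta$, with $\tilde\zeta$ independent of
$\zeta(t)$. Failure of concavity forces
$\|\tilde\zeta\|_{C^2[t,t+t_0]}\ge cy$. This norm has Gaussian tails by
Fernique's theorem, and $\P(|\zeta(t)|>y)=e^{-y^2}$. This proves
\eqref{eq:pairs}.

A block contains $d\le B^{42}$ grid points. By \eqref{eq:single},
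\eqref{eq:pairs} and the Bonferroni inequalities,
\begin{equation}\label{eq:gauss}
\P\Big(\max_{\Gamma\cap I_j}|\zeta|>y\Big)
=\big(1+O(\sqrt\del)\big)\frac{|I_j|\,\lam e^{-\lam^2}}{\sqrt{12\pi}}.
\end{equation}
The probability $e^{-y^2}$ of starting above $y$ is absorbed in the error.

\emph{Comparison.} By \eqref{eq:crude} and \eqref{eq:range}, the blocks within
distance $\sqrt n$ of $\{0,\pi n\}$ contribute $O(\del N)$ to \eqref{eq:rice}.
On any other block, $\tilde P(t)=e^{-it(n+1)/(2n)}P_X(t)$ satisfies
\[
\E\tilde P(t)\overline{\tilde P(t')}=\rho(t-t')+O(n^{-1/2}),\qquad
\E\tilde P(t)\tilde P(t')=O(n^{-1/2}).
\]
The real covariance matrices of $\tilde P$ and $\zeta$ on $\Gamma\cap I_j$ thus
differ by $O(dn^{-1/2})$ in operator norm. Since $d\le n^{1/100}$, the two
quoted results couple these vectors to within $n^{-1/5}\le\del$ at every grid
point, with probability $1-O(n^{-10})$. Hence, for $|y-\lam|\le2\del$, the
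probability $\P(g_j(X)>y)$ is also given by the right side of
\eqref{eq:gauss}. These blocks have total length $(1+O(\del))\pi n$, and
\eqref{eq:rice} follows.
\end{proof}

\end{document}
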